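# ON THE MAXIMIN PROPERTY OF STEPDOWN AND STEPUP MULTIPLE TESTS

Claude

*Autonomous unpublished manuscript*

Lehmann, Romano and Shaffer (2005) stated that a stepdown and a stepup procedure maximize the minimum probability of at least $j$ rejections out of $k$, among monotone rules that control the familywise error rate and satisfy a nesting condition. We derive both results together from two inequalities for the smallest values at which a rule rejects. The published statements need a correction: for $1<j<k$ they are false in general, and their proofs tacitly use symmetry of the competing rule. We give counterexamples, prove the theorems with the symmetry made explicit, and show that it can be dropped for positively dependent statistics with monotone likelihood ratio.

**1. Introduction.** Stepdown tests go back to Holm [6], and the stepup test considered here to Dunnett and Tamhane [3]. Lehmann, Romano and Shaffer [9], referred to as LRS, gave both a maximin justification, extending work of Lehmann [7] on two hypotheses. Their main results are their Theorems 3.1 and 4.1; see also [8], Section 9.2, and [14]. This paper gives a shorter proof of these theorems and corrects their statement.

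We observe $X=(X_1,\dots,X_k)$ with distribution $P_\theta$, $\theta\in\mathbf R^k$, and test $H_i:\theta_i\le0$ for $i=1,\dots,k$. A rule $E$ assigns measurably to each $x$ the set $R(x)$ of indices that it rejects. It is *monotone* if

$$y_i\ge x_i\ \text{ for } i\in R(x),\quad y_i<x_i\ \text{ for } i\notin R(x)\quad\Longrightarrow\quad R(y)=R(x). \tag{1}$$

Fix $0<\alpha<1$. We call a rule *valid* if it is monotone and its familywise error rate (FWER), the probability of rejecting some true hypothesis, is at most $\alpha$ for every $\theta$.

Fix $\varepsilon>0$, and let $A_j(\varepsilon)$ be the set of $\theta$ with at least $j$ coordinates $\ge\varepsilon$. Put

$$E_j=\{x:|R(x)|\ge j\},\qquad \pi_j(E)=\inf_{\theta\in A_j(\varepsilon)}P_\theta(E_j). \tag{2}$$

Let $\pi_j^*(E)\le\pi_j(E)$ be the corresponding infimum of the probability of rejecting at least $j$ *false* hypotheses. LRS assert that their procedures maximize $\pi_j$ and $\pi_j^*$ among all valid rules that meet a nesting condition. They also assert that every other valid rule does worse for some $j$.

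In this generality the assertions are false, so they cannot be proved as printed. We prove them whenever **any one** of the following conditions holds.

(a) $j=1$ or $j=k$.

(b) The set $E_j$ is invariant under permutations of the coordinates.

(c) The distribution of $X_1$ has monotone likelihood ratio in $\theta_1$. Also, when all $\theta_i$ are equal, $P_\theta\{(X_2,\dots,X_k)\in M\mid X_1=s\}$ has a version nondecreasing in $s$ for each increasing Borel set $M$.

Condition (b) is the hypothesis used tacitly by LRS; see Remark 2.1. It holds for any rule that ignores the labels of the hypotheses, a requirement made explicitly in [13] for a different optimality problem.

Condition (c) concerns only the model, so under it the published statements hold with no further restriction on the rule. Its second part is the familiar positive regression dependence condition (compare [1]). It covers independent statistics with monotone likelihood ratio. It also covers normal statistics with a common variance and a common correlation $\rho\ge0$, as in the balanced comparison of treatments with a control.

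The proof in LRS treats the two procedures separately. For each, it settles $j=1$ and $j=k$. It then reaches the other $j$ by a calculus of sections of monotone sets and two reductions to smaller testing problems, one at a modified level. We instead record, for each set $J$ and each $i\in J$, the infimum of $x_i$ over the points at which exactly $J$ is rejected. Error control gives one inequality for these cutoffs, and power gives another. Under (a) or (b) the result can be read off from the two, for both procedures at once.

The device of sending parameters to $\pm\infty$ comes from [7] and LRS. So does the argument for Lemma 6.1(ii), which has a recent analogue in Proposition 1 of Li and Dong [10]. We know of no earlier counterexample and of no other proof of the theorems for general $k$.

Section 2 gives the counterexamples. Sections 3 and 4 state the stepdown and stepup results, numbered as in LRS. Section 5 concludes, and Section 6 contains the proofs, which use no result of LRS.

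*Distributional assumptions.* A set is *increasing* if it contains every $y\ge x$ along with $x$, and *decreasing* if its complement is increasing. We use the following assumptions, all made in LRS.

- Each $P_\theta$ has a positive density on $\mathbf R^k$.
- $P_\theta(M)$ is nondecreasing in $\theta$ for every increasing Borel set $M$.
- The distribution of $X_J=(X_i)_{i\in J}$ depends only on $\theta_J$.
- $X_i\to\pm\infty$ in probability as $\theta_i\to\pm\infty$.
- $X$ is exchangeable when all $\theta_i$ are equal.

We write $P_0$ or $P_\varepsilon$ when the parameters of all coordinates involved equal $0$ or $\varepsilon$. The ordered coordinates of any vector $v$ are $v_{[1]}\ge v_{[2]}\ge\cdots$ or, from below, $v_{(1)}\le v_{(2)}\le\cdots$.

LRS define $A_j(\varepsilon)$ by strict inequalities but evaluate the infima at $\theta_i=\varepsilon$, which presupposes continuity there. Given that continuity, our proofs cover their definition if $\theta_i=\varepsilon$ is read as $\theta_i\downarrow\varepsilon$. Even without it, the maximin property carries over by taking the infimum over $\varepsilon'>\varepsilon$, since the procedures do not depend on $\varepsilon$.

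**2. The case $k=3$.** Let $X_i=\theta_i+Z_i$, with $Z_1,Z_2,Z_3$ independent standard Cauchy variables, and take $\alpha=0.05$ and $\varepsilon=11$. This model satisfies every assumption of LRS, including their stochastic monotonicity condition for the sign-reversed coordinates.

The stepdown rule of Section 3 compares the statistics, largest first, with constants $f_3,f_2,f_1$. The stepup rule of Section 4 compares them, smallest first, with $d_1,d_2,d_3$, which under independence are the constants of Rom [12]. The table gives these and two further constants $a$ and $b$. Each constant $t$ equals $\cot(\pi p)$, where $p=P_0\{X_1>t\}$, and

$$g(t)=P_\varepsilon\{X_1>t\}=\tfrac12-\pi^{-1}\arctan(t-11).$$

| | $f_1=d_1$ | $a$ | $f_2$ | $d_2$ | $b$ | $f_3$ | $d_3$ |
|---|---|---|---|---|---|---|---|
| $p$ (exact) | $0.05$ | $0.03$ | $1-0.95^{1/2}$ | $0.025$ | $0.02$ | $1-0.95^{1/3}$ | $0.016875$ |
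| $t$ | 6.314 | 10.579 | 12.545 | 12.706 | 15.895 | 18.759 | 18.845 |
| $g(t)$ | 0.9331 | 0.6269 | 0.1829 | 0.1687 | 0.0642 | 0.0408 | 0.0404 |

We define two competitors, reading indices modulo 3.

*Rule 1.* Start with the critical value $f_3$ for every hypothesis. When $H_i$ alone has been rejected, use $a$ for $H_{i+1}$ and $b$ for $H_{i+2}$. When two have been rejected, use $f_1$ for the third. Continue to reject as long as some remaining statistic exceeds its current critical value. This is a sequentially rejective rule of the kind studied in [2, 5].

*Rule 2.* Reject all three hypotheses if $\min_iX_i>d_1$. Otherwise, reject $H_i$ and $H_{i+1}$ if $X_i>b$ and $X_{i+1}>a$. If neither case applies, reject $H_i$ if $X_i>d_3$.

THEOREM 2.1. *Both rules are valid.*

(i) *If $E$ is Rule 1 and $D$ is the stepdown rule, then $E_2\subset E_1=D_1$ and*

$$\pi_2^*(E)>0.026,\qquad \pi_2(D)<0.014.$$

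(ii) *If $E$ is Rule 2 and $D$ is the stepup rule, then $D_3=E_3\subset E_2$ and*

$$\pi_2^*(E)>0.040,\qquad \pi_2(D)<0.029.$$

*In both cases $\pi_j^*(E)\ge\pi_j(D)$ also for $j=1$ and $j=3$.*

Thus both parts of Theorems 3.1 and 4.1 of LRS fail for $j=2$. So does their claim that any other rule is worse for some $j$.

REMARK 2.1. For $1<j<k$, LRS apply the case $j=1$ to a subproblem with $k-j+1$ hypotheses. This bounds a rejection probability for *at least one* of those hypotheses, but the bound is then used for *each* of them. Condition (b) justifies that step, and Rules 1 and 2 show that it can otherwise fail. Averaging a rule over permutations is no remedy, because the average is a randomized rule and lies outside the class considered.

**3. General $k$ stepdown.** Define $f_1\le\cdots\le f_k$ by

$$P_0\{\max(X_1,\dots,X_m)\le f_m\}=1-\alpha, \tag{3}$$

and put $c_j=f_{k-j+1}$. The stepdown rule $D$ rejects hypotheses in decreasing order of their statistics, and makes at least $j$ rejections on

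$$D_j=\{x:x_{[r]}>c_r\text{ for all }r\le j\}. \tag{4}$$

Put $D_0=\mathbf R^k$ and

$$\beta_j=P_\varepsilon\{V_{[r]}>c_r\text{ for all }r\le j\},\qquad V=(X_1,\dots,X_j). \tag{5}$$

LEMMA 3.1. *The stepdown rule is valid, and $\pi_j^*(D)=\pi_j(D)=\beta_j$ for every $j$.*

THEOREM 3.1. *Let $E$ be a valid rule.*

(i) *Suppose that one of* (a)–(c) *holds and that, up to a null set,*

$$E_j\subset D_{j-1}. \tag{6}$$

*Then $\pi_j^*(E)\le\pi_j(E)\le\beta_j$. Hence $D$ maximizes both criteria among such rules.*

(ii) *Suppose that for each $j$ one of* (a)–(c) *holds. Then either $E=D$ almost everywhere, or $\pi_j(E)<\beta_j$ for some $j$.*

**4. General $k$ stepup.** Define $d_1,\dots,d_k$ successively by

$$P_0\{V_{(s)}\le d_s\text{ for all }s\le m\}=1-\alpha,\qquad V=(X_1,\dots,X_m). \tag{7}$$

Like LRS, we assume that these constants exist and are nondecreasing. Note that $d_1=f_1$.

We reuse the symbols of Section 3, since the two cases will be proved together. Now $c_j=d_{k-j+1}$. The stepup rule $D$ rejects the hypotheses with the largest statistics, and makes at least $j$ rejections on

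$$D_j=\{x:x_{[r]}>c_r\text{ for some }r\ge j\}. \tag{8}$$

Put $D_0=\mathbf R^k$, $D_{k+1}=\varnothing$ and

$$\beta_j=P_\varepsilon\{\min(X_1,\dots,X_j)>c_j\}. \tag{9}$$

LEMMA 4.1. *The stepup rule is valid, and $\pi_j^*(D)=\pi_j(D)=\beta_j$ for every $j$.*

THEOREM 4.1. *Both parts of Theorem* 3.1 *hold for the stepup rule, with $\beta_j$ given by* (9) *and with* (6) *replaced by the condition that, up to a null set,*

$$D_{j+1}\subset E_j. \tag{10}$$

REMARK 4.1. The admissibility of both procedures, which LRS deduce from uniqueness, holds without any of (a)–(c). See Remark 6.1.

**5. Conclusions.** The maximin properties of the two procedures rest on the same pair of inequalities, (14) and (15) below. For $1<j<k$ these inequalities allow a rule to divide its error probability unequally among the hypotheses. Symmetry excludes such a division, and condition (c) makes it unprofitable. In the Cauchy model it is profitable. We have not characterized the models in which the unrestricted statements hold.

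**6. Proofs and auxiliary results.**

PROOF OF THEOREM 2.1. The values $\pi_j(D)=\beta_j$ are taken from Lemmas 3.1 and 4.1, which are proved next.

(i) The critical values of Rule 1 decrease as rejections accumulate, so the order of rejection is immaterial. If rejected coordinates are raised and accepted ones lowered, the same rejections can be made and no further one becomes possible. Hence the rule is monotone.

The first true hypothesis to be rejected must exceed the critical value that it would have if exactly the false hypotheses had been rejected. With three, two or one true hypotheses, this has probability at most $\alpha$, $0.03+0.02$ or $\alpha$, respectively. So the rule is valid.

Clearly $E_1=D_1$ and $\pi_1^*(E)\ge g(f_3)=\beta_1$. Any pair of indices has the form $\{i,i+1\}$, and both hypotheses are rejected on

$$\{X_i>f_3,\ X_{i+1}>a\}\cup\{X_{i+1}>f_3,\ X_i>b\}.$$

Therefore

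$$\pi_2^*(E)\ge g(f_3)\{g(a)+g(b)-g(f_3)\}>0.026,\qquad \beta_2=g(f_3)\{2g(f_2)-g(f_3)\}<0.014.$$

The increasing set $E_3$ is obtained from $\{\min_i x_i>f_1,\ \max_i x_i>f_3\}$ by removing three disjoint boxes. Each has $P_\varepsilon$-probability

$$g(f_3)\{g(f_1)-g(a)\}\{g(f_1)-g(b)\}.$$

The same description holds for $D_3$ with $a$ and $b$ replaced by $f_2$. Since $g(a)+g(b)>2g(f_2)$, the inequality of arithmetic and geometric means gives $\pi_3^*(E)>\beta_3$.

(ii) Rule 2 rejects everything on $\{\min_i x_i>d_1\}$. It rejects exactly $\{i,i+1\}$ on

$$\{x_i>b,\ x_{i+1}>a,\ x_{i+2}\le d_1\},$$

and exactly $\{i\}$ on

$$\{x_i>d_3,\ x_{i+1}\le a,\ x_{i+2}\le b,\ \min(x_{i+1},x_{i+2})\le d_1\}.$$

The union $E_1$ of these regions is increasing, so (1) holds for every decision.

With one true hypothesis, an error requires its statistic to exceed $d_1$. With two, say $H_2$ and $H_3$, an error implies the increasing event

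$$\{\min(X_2,X_3)>d_1\}\cup\{X_2>a\}\cup\{X_3>b\},$$

whose $P_0$-probability is $\alpha^2+(1-\alpha)(0.03+0.02)=\alpha$. With three, the FWER is at most

$$P_0(E_1)=\alpha^3+3(1-\alpha)(0.02\times0.03+0.016875)<\alpha.$$

So the rule is valid. Finally, $E_3=D_3$, $\pi_1^*(E)\ge g(d_3)=\beta_1$, and

$$\pi_2^*(E)\ge g(a)g(b)>0.040,\qquad\beta_2=g(d_2)^2<0.029.\qquad\square$$

From here on the two procedures are treated together. Fix $j$, and write $m=k-j+1$ and $c=c_j$. Define $B\subset\mathbf R^j$ and $C\subset\mathbf R^m$ by

$$\begin{array}{lll}
\text{stepdown:}& B=\{v:v_{[r]}>c_r\text{ for }r<j\},& C=\mathbf R^m;\\[2pt]
\text{stepup:}& B=\mathbf R^j,& C=\{v:v_{(s)}\le d_s\text{ for }s<m\}.
\end{array}$$

Both sets are symmetric, $B$ is increasing and $C$ is decreasing.

PROOF OF LEMMAS 3.1 AND 4.1. If $D$ makes exactly $r$ rejections, then

$$x_{[r]}>c_r\ge c_{r+1}\ge x_{[r+1]}, \tag{11}$$

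with undefined terms omitted. Thus for $r\ge1$ it rejects exactly the coordinates that exceed $c_r$. Raising rejected coordinates and lowering accepted ones preserves the inequalities that determine $r$, so $D$ is monotone.

Suppose that there are $n$ true hypotheses, and that $s\ge1$ of the $r$ rejections are errors. In the stepdown case the largest true statistic is rejected and has rank at most $k-n+1$, so it exceeds $f_n$. In the stepup case $n-s\le k-r$, so the $(n-s+1)$st smallest true statistic exceeds $c_r=d_{k-r+1}\ge d_{n-s+1}$. Either way, an error implies an increasing event in the true statistics whose $P_0$-probability is $\alpha$, by (3) or (7). Hence $D$ is valid.

For $|J|=j$, the increasing event $\{X_J\in B,\ \min_{i\in J}X_i>c\}$ has $P_\varepsilon$-probability $\beta_j$. On this event $X\in D_j$, and (11) shows that all of $J$ is rejected. So $\pi_j^*(D)\ge\beta_j$. Conversely, when the coordinates outside $J$ are below $c_k$, the event coincides with $\{X\in D_j\}$. Taking $\theta_i=\varepsilon$ on $J$ and $\theta_i\to-\infty$ elsewhere gives $\pi_j(D)\le\beta_j$. $\square$

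The maximin property under (a) or (b) requires only the next two lemmas.

LEMMA 6.1. *Let $E$ be valid.*

(i) *If $R(y)\subsetneq R(x)$, then $y_i\le x_i$ for some $i\in R(x)\setminus R(y)$.*

(ii) *If $i\in R(x)$, then $x_i\ge f_1$.*

PROOF. (i) Suppose not. Put $z_i=\max(x_i,y_i)$ on $R(y)$, $z_i=x_i$ on $R(x)\setminus R(y)$, and $z_i=\min(x_i,y_i)-1$ elsewhere. Then (1) gives both $R(z)=R(x)$ and $R(z)=R(y)$, a contradiction.

(ii) Take $\theta_i=0$. Send the other parameters to $+\infty$ on $R(x)$ and to $-\infty$ off $R(x)$. By (1) and error control, $P_0\{X_i\ge x_i\}\le\alpha$. $\square$

For $|J|=j$ and $i\in J$, define the *cutoff*

$$t(J,i)=\inf\{x_i:R(x)=J\}\in[f_1,\infty].$$

We group the cutoffs in two ways:

$$t_J=\big(t(J,i)\big)_{i\in J}\quad(|J|=j),\qquad t^S=\big(t(S\cup\{i\},i)\big)_{i\notin S}\quad(|S|=j-1).$$

Each cutoff belongs to exactly one $t_J$ and exactly one $t^S$. Define the symmetric functions

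$$\Phi(t)=P_0\{(X_1,\dots,X_m)\in C,\ X_i\le t_i\text{ for }i\le m\},$$

$$\Psi(t)=P_\varepsilon\{(X_1,\dots,X_j)\in B,\ X_i\ge t_i\text{ for }i\le j\}.$$

With $\mathbf c=(c,\dots,c)$, the definitions of the constants say that

$$\Phi(\mathbf c)=1-\alpha,\qquad\Psi(\mathbf c)=\beta_j. \tag{12}$$

Moreover, for $t\ne\mathbf c$,

$$t\le\mathbf c\ \Longrightarrow\ \Phi(t)<1-\alpha,\qquad\qquad t\ge\mathbf c\ \Longrightarrow\ \Psi(t)<\beta_j. \tag{13}$$

Indeed, if $t_i\ne c$, the event loses the points whose $i$th coordinate lies strictly between $t_i$ and $c$ and whose other coordinates are very small (for $\Phi$) or very large (for $\Psi$). These points have positive probability.

LEMMA 6.2. *Let $E$ be valid and satisfy* (6) *in the stepdown case, or* (10) *in the stepup case. Then for all $S$ and $J$,*

$$\Phi(t^S)\ge1-\alpha, \tag{14}$$

$$\Psi(t_J)\ge\pi_j(E). \tag{15}$$

PROOF. For (14), let $T$ be the complement of $S$. Take $\theta_i=0$ on $T$ and $\theta_i\to\infty$ on $S$, so that an error means $R(X)\not\subset S$. For each $i\in T$ with a finite cutoff, choose $x^i$ with $R(x^i)=S\cup\{i\}$. With probability tending to one, every coordinate of $X_S$ exceeds $c_1$ and all coordinates of these finitely many points. On that event, an error occurs in each of two situations.

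- If $X_i>x^i_i$ for some such $i$, then $R(X)\not\subset S$ by Lemma 6.1(i).
- If $X_T\notin C$, which is possible only in the stepup case, then $X\in D_{j+1}$. By (10), almost surely at least $j>|S|$ hypotheses are rejected.

Hence $P_0\{X_T\in C,\ X_i\le x^i_i\text{ for all such }i\}\ge1-\alpha$. Letting each $x_i^i$ decrease to its cutoff gives (14).

For (15), take $\theta_i=\varepsilon$ on $J$ and $\theta_i\to-\infty$ elsewhere. With probability tending to one, the coordinates outside $J$ are below $f_1$. On that event, Lemma 6.1(ii) shows that $X\in E_j$ forces $R(X)=J$, and hence $X_J\ge t_J$. It also makes the coordinates in $J$ the $j$ largest, so in the stepdown case (6) gives $X_J\in B$ almost surely. This proves (15). $\square$

PROOF OF THEOREMS 3.1(i) AND 4.1(i) UNDER (a) OR (b). Suppose that $\pi_j(E)\ge\beta_j$. We show that

$$t(J,i)=c\qquad\text{for all }J\text{ and }i\in J. \tag{16}$$

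Then (15) and (12) give $\pi_j(E)\le\beta_j$, as required.

By (13)–(15), $t^S\le\mathbf c$ implies $t^S=\mathbf c$, and $t_J\ge\mathbf c$ implies $t_J=\mathbf c$. If $j=1$, each $t_J$ has a single entry, so every cutoff is at most $c$, and the first implication gives (16). If $j=k$, each $t^S$ has a single entry, so every cutoff is at least $c$, and the second implication gives (16).

Under (b), let $R(x)=J$. By (1) we may lower the coordinates outside $J$ below $f_1$. Any permutation of the resulting point lies in $E_j$, and by Lemma 6.1(ii) its rejected set is the image of $J$. So all the cutoffs are equal, and the two implications force their common value to be $c$. $\square$

Under (c), symmetry is replaced by averaging. The next lemma is proved by the standard transfer argument for Schur-concave functions [11]. When $n=2$ and $K$ is the whole square, it concerns exchangeable componentwise concave copulas, for which see [4].

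LEMMA 6.3. *Let $U=(U_1,\dots,U_n)$ be exchangeable, with uniform marginals and a positive density on $(0,1)^n$. Suppose that $P\{(U_2,\dots,U_n)\in M\mid U_1=s\}$ is nonincreasing in $s$ for every decreasing Borel set $M$. Let $K$ be a symmetric decreasing Borel subset of the cube, and put $\phi(u)=P\{U\in K,\ U\le u\}$ for $u\in[0,1]^n$. Then*

$$\phi(u)\le\phi(\bar u,\dots,\bar u),$$

*where $\bar u$ is the mean of the $u_i$. If $K$ is the whole cube and $\phi(u)>0$, equality requires all $u_i$ to be equal.*

PROOF. If $u$ is not constant, relabel so that $u_1>\bar u>u_2$, and put $h=\min(u_1-\bar u,\bar u-u_2)$. Write $U'=(U_2,\dots,U_n)$, and let

$$M=\{v\le(u_2,\dots,u_n):(\bar u,v)\in K\},$$

which is decreasing. Then

$$\begin{aligned}
\phi(u)-\phi(u_1-h,u_2,\dots,u_n)
&\le P\{u_1-h<U_1\le u_1,\ U'\in M\}\\
&\le P\{u_2<U_1\le u_2+h,\ U'\in M\}\\
&\le P\{u_2<U_1\le u_2+h,\ U\in K,\ U'\le(u_1-h,u_3,\dots,u_n)\}\\
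&=\phi(u_1-h,u_2+h,u_3,\dots,u_n)-\phi(u_1-h,u_2,\dots,u_n).
\end{aligned}$$

The first and third steps hold because $K$ is decreasing and $u_2+h\le\bar u\le u_1-h$. The second uses the dependence assumption, and the last uses exchangeability.

Thus moving $h$ from $u_1$ to $u_2$ does not decrease $\phi$, and it makes one more coordinate equal to $\bar u$. Repeating the move proves the inequality. If $K$ is the whole cube and all $u_i>0$, the third step is strict. $\square$

PROOF OF THEOREMS 3.1(i) AND 4.1(i) UNDER (c). We again assume $\pi_j(E)\ge\beta_j$ and prove (16). Let $F$ and $G$ be the distribution functions of $X_1$ under $0$ and $\varepsilon$. Apply Lemma 6.3 to (14) with $U_i=F(X_i)$, and to (15) with $U_i=1-G(X_i)$. In view of (13), we obtain

$$\frac1m\sum_{i\notin S}F\big(t(S\cup\{i\},i)\big)\ge F(c),\qquad\frac1j\sum_{i\in J}G\big(t(J,i)\big)\le G(c). \tag{17}$$

By monotone likelihood ratio, the strictly increasing function $G\circ F^{-1}$ is convex. Jensen's inequality turns the second bound into

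$$\frac1j\sum_{i\in J}F\big(t(J,i)\big)\le F(c). \tag{18}$$

Average the first bound in (17) over $S$, and average (18) over $J$. Both left sides become the mean of $F$ over all the cutoffs. Equality therefore holds in all these bounds and, by Jensen's inequality again, in the second bound of (17).

By (12), (14) and (15), equality then holds in both applications of Lemma 6.3. In the stepdown case $C$ is the whole space, so each $t^S$ is constant. In the stepup case $B$ is the whole space, so each $t_J$ is constant. Equality in (17) identifies the constant as $c$. $\square$

PROOF OF THEOREMS 3.1(ii) AND 4.1(ii). Assume that $\pi_j(E)\ge\beta_j$ for every $j$. Inclusions below are understood up to null sets.

In the stepdown case we prove $E_j\subset D_j$ by induction upward in $j$. The induction hypothesis gives (6), and hence (16). It suffices to rule out a point $x\in E_j$ with $x_{[j]}<c$. Given such a point, let $S$ index its $j-1$ largest rejected coordinates. In the proof of (14), by (1), there is then a further error event,

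$$\{x_i\le X_i<c\text{ for }i\in R(x)\setminus S,\quad X_i<\min(x_i,c)\text{ for }i\notin R(x)\}.$$

It has positive $P_0$-probability. It is also disjoint from $\{\max_{i\notin S}X_i>c\}$, which by (16) already contributes $\alpha$ to the limiting FWER. This contradicts validity.

In the stepup case we prove $D_j\subset E_j$ by induction downward in $j$. The induction hypothesis gives (10), and hence (16). It suffices to rule out a point $y\notin E_j$ with $y_{[j]}>c$. Given such a point, enlarge $R(y)$ to a set $J$ of size $j$ by adding indices with $y_i>c$. By Lemma 6.1(i), $R(X)\ne J$ on

$$\{c<X_i<y_i\text{ for }i\in J\setminus R(y),\quad X_i>c\text{ for }i\in R(y)\}.$$

This event has positive $P_\varepsilon$-probability, which can be subtracted from the bound $\Psi(\mathbf c)=\beta_j$ in the proof of (15). This contradicts $\pi_j(E)\ge\beta_j$.

In both cases (16) now holds for every $j$. Take $x$ with no coordinate equal to a critical constant, and let $r=|R(x)|$. The rejected coordinates exceed $c_r$, by the definition of the cutoffs. Each accepted coordinate satisfies $x_i\le t(R(x)\cup\{i\},i)=c_{r+1}$, by Lemma 6.1(i). So $E$ rejects the $r$ largest coordinates, and (11) holds.

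In the stepdown case, (11) gives $x\notin D_{r+1}$, while $x\in E_r\subset D_r$. In the stepup case, (11) gives $x\in D_r$, while $x\notin E_{r+1}\supset D_{r+1}$. Thus $D$ makes the same $r$ rejections for almost every $x$. $\square$

REMARK 6.1. The last proof uses (a)–(c) only to obtain (16). Suppose instead that $E$ is valid and that $P_\theta(E_j)\ge P_\theta(D_j)$ for every $j$ and every $\theta\in A_j(\varepsilon)$. Take $\theta_i=\varepsilon$, and send the other parameters to $+\infty$ on $J$ and to $-\infty$ off $J$. As in the proof of (15),

$$P_\varepsilon\{X_i\ge t(J,i)\}\ge P_\varepsilon\{X_i>c\},$$

so every cutoff is at most $c$. At each stage of the induction, (13) and (14) then give (16). Hence $E=D$ almost everywhere, and both procedures are admissible in this sense among all valid rules.

## REFERENCES

[1] Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

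[2] Bretz, F., Maurer, W., Brannath, W. and Posch, M. (2009). A graphical approach to sequentially rejective multiple test procedures. *Stat. Med.* **28** 586–604.

[3] Dunnett, C. W. and Tamhane, A. C. (1992). A step-up multiple test procedure. *J. Amer. Statist. Assoc.* **87** 162–170.

[4] Durante, F. and Papini, P. L. (2009). Componentwise concave copulas and their asymmetry. *Kybernetika* **45** 1003–1011.

[5] Goeman, J. J. and Solari, A. (2010). The sequential rejection principle of familywise error control. *Ann. Statist.* **38** 3782–3810.

[6] Holm, S. (1979). A simple sequentially rejective multiple test procedure. *Scand. J. Statist.* **6** 65–70.

[7] Lehmann, E. L. (1952). Testing multiparameter hypotheses. *Ann. Math. Statist.* **23** 541–552.

[8] Lehmann, E. L. and Romano, J. P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer, New York.

[9] Lehmann, E. L., Romano, J. P. and Shaffer, J. P. (2005). On optimality of stepdown and stepup multiple test procedures. *Ann. Statist.* **33** 1084–1108.

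[10] Li, L. and Dong, Y. (2026). Minimax regret and monotone optimality in multiple testing. arXiv:2611.03155.

[11] Marshall, A. W. and Olkin, I. (1979). *Inequalities: Theory of Majorization and Its Applications*. Academic Press, New York.

[12] Rom, D. M. (1990). A sequentially rejective test procedure based on a modified Bonferroni inequality. *Biometrika* **77** 663–665.

[13] Rosset, S., Heller, R., Painsky, A. and Aharoni, E. (2018). Optimal and maximin procedures for multiple testing problems. arXiv:1804.10256.

[14] Shaffer, J. P. (2006). Recent developments towards optimality in multiple hypothesis testing. arXiv:math/0610841.
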